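\documentclass[twoside]{IEEEtran}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\set}[1]{\{ #1 \}}

\begin{document}

\title{Deleting a codeword from an energy-minimizing code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Cohn and Zhao: a code
that attains the linear programming bound for every completely monotonic
potential is distance regular, and deleting any one of its words leaves a
universally optimal code. The proof works over every alphabet, and it calls on
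neither linear programming duality nor the theorem of Ashikhmin and Simonis on
which the original argument rests. Each Delsarte inequality counts
monochromatic pairs in a random coloring. When it is tight, the code meets all
the color classes equally, and so after one deletion it is still divided as
evenly as possible.
\end{abstract}

\begin{IEEEkeywords}
Error correction codes, Delsarte inequalities, universal optimality.
\end{IEEEkeywords}

\section{Introduction} \label{sec:intro}

When one particle is taken out of a ground state, the others can usually lower
their energy by moving toward the vacancy. Cohn and Zhao \cite{CZ14}
discovered that for many classical codes, viewed as systems of repelling
particles, no rearrangement helps. In this paper, we trace their theorem to a
familiar fact: balls placed in boxes form the fewest pairs sharing a box when
they are spread as evenly as possible.

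Fix integers $q \ge 2$ and $n \ge 1$. We name the letters of the alphabet by
the elements of $\ZZ_q = \ZZ/q\ZZ$, and we write $\abs{x-y}$ for the Hamming
distance on $\ZZ_q^n$. A \emph{code} is any subset $\C \subseteq \ZZ_q^n$. Its
\emph{energy} under a potential $f \colon \set{1,\dots,n} \to \RR$ is
\[
E_f(\C) = \frac{1}{\abs{\C}} \sum_{\substack{x,y \in \C\\ x \ne y}}
f(\abs{x-y}),
\]
or zero if $\C$ is empty. With $\Delta f(i) = f(i+1)-f(i)$, the potential is
\emph{completely monotonic} if $(-1)^k \Delta^k f(i) \ge 0$ for all $k \ge 0$
and $1 \le i \le n-k$.

\begin{definition}
A code is \emph{universally optimal} if, for each completely monotonic $f$, it
minimizes $E_f$ among the subsets of $\ZZ_q^n$ of its size. It is
\emph{distance regular} if, for each $i$, the number of codewords at distance
$i$ from a codeword $c$ does not depend on $c$.
\end{definition}

Universal optimality was introduced for spheres by Cohn and Kumar \cite{CK07}.
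In Hamming space it is usually established by means of Delsarte's linear
program \cite{Del72}, and the codes for which this method succeeds are called
\emph{LP universally optimal} (see Definition~\ref{def:LP}). They include the
Hamming, Golay, and Reed-Solomon codes, by work of Ashikhmin and Barg
\cite{AB99}, and many more are tabulated in \cite{CZ14}. Our goal is the
following result, which is Theorem~2 in \cite{CZ14}.

\begin{theorem}[Cohn and Zhao] \label{thm:main}
Let $\C \subseteq \ZZ_q^n$ be LP universally optimal. Then $\C$ is distance
regular, and $\C \setminus \set{c}$ is universally optimal for every
$c \in \C$.
\end{theorem}

The original proof depends on a theorem of Ashikhmin and Simonis \cite{AS98},
which sharpens the Delsarte inequalities for codes whose size is not divisible
by $q$. It applies that theorem twice: first together with linear programming
duality, to show that $q$ divides $\abs{\C}$ outside a degenerate case, and
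then to the competing codes of size $\abs{\C}-1$. A calculation reveals that
the sharpening is just large enough, and Cohn and Zhao remark that they cannot
account for this coincidence. Our proof needs no dual program, no separate
degenerate case, and no such calculation. Its only computation with Krawtchouk
polynomials is Lemma~\ref{lem:coloring}, which uses nothing but their
definition.

Several ingredients come from earlier work. Simonis and de Vroedt \cite{SV91}
had the idea of reducing the $j$-th Delsarte inequality to Plotkin's count of
pairs \cite{P60} by adding $j$ coordinates. Kim and Toan \cite{KT12} combined
this idea with the evenness principle above to sharpen the inequalities over
finite fields; the binary sharpening goes back to \cite{BBMOS}. These
arguments multiply coordinates by nonzero field elements, and Section~VI of
\cite{CZ14} reports that the proof in \cite{SV91} breaks down for general
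alphabets, with no repair in sight. We avoid the difficulty by using arbitrary
permutations of the alphabet in place of multiplications. From \cite{CZ14} we
keep the device of averaging over the deleted word, as well as the deduction
of distance regularity from equality of energies. Even distribution of
codewords among boxes has also been used to minimize energy in the Lee metric,
by Zhang \cite{Z26}.

\section{The linear program} \label{sec:LP}

We first state the linear program and rescale it. The Krawtchouk polynomials
are
\begin{equation} \label{eq:kraw}
K_j(i) = \sum_{t=0}^j (-1)^t (q-1)^{j-t} \binom{i}{t} \binom{n-i}{j-t},
\end{equation}
so that $K_j(0) = (q-1)^j \binom{n}{j}$. For codes of size $N$, Delsarte's
program minimizes $\sum_{i=1}^n A_i f(i)$ over nonnegative real numbers
$A_1,\dots,A_n$ with sum $N-1$, subject to
\begin{equation} \label{eq:delsarte}
K_j(0) + \sum_{i=1}^n A_i K_j(i) \ge 0 \qquad \text{for $j=1,\dots,n$}.
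\end{equation}

\begin{definition} \label{def:LP}
A code $\C$ of size $N$ is \emph{LP optimal for $f$} if its distance
distribution
\[
A_i = \frac{1}{N} \, \bigl\lvert \set{(x,y) \in \C^2 : \abs{x-y} = i}
\bigr\rvert
\]
is an optimal solution of this program. It is \emph{LP universally optimal} if
it is LP optimal for every completely monotonic $f$.
\end{definition}

Suppose $N \ge 2$. The numbers $\mu_i = A_i/(N-1)$ form a probability
distribution $\mu$ on $\set{1,\dots,n}$, and we write
$\mu(g) = \sum_i \mu_i g(i)$. Set
\[
P_j(i) = \frac{1}{q} + \frac{q-1}{q} \cdot \frac{K_j(i)}{K_j(0)}.
\]
Since \eqref{eq:delsarte} says that $\mu(K_j)/K_j(0) \ge -1/(N-1)$, the
program amounts to minimizing $\mu(f)$ over all probability distributions
$\mu$ such that
\begin{equation} \label{eq:LP}
\mu(P_j) \ge \frac{N/q-1}{N-1} \qquad \text{for $j=1,\dots,n$}.
\end{equation}

For any code $\D$ with at least two words, let $\mu_\D$ be the distribution of
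$\abs{x-y}$ for a uniformly random pair of distinct words $x,y \in \D$. This
is the rescaled distance distribution of $\D$, and
\[
E_f(\D) = (\abs{\D}-1) \, \mu_\D(f).
\]

\section{Random colorings} \label{sec:colorings}

In this section we interpret both sides of \eqref{eq:LP} as probabilities. For
$1 \le j \le n$, a \emph{coloring of order $j$} is a map
$\chi \colon \ZZ_q^n \to \ZZ_q$ of the form
\[
\chi(x) = \sum_{k \in S} \pi_k(x_k),
\]
where $S$ is a set of $j$ coordinates and each $\pi_k$ is a permutation of the
set $\ZZ_q$. To choose one at random, we choose $S$ and the permutations
uniformly and independently.

\begin{lemma} \label{lem:coloring}
A random coloring of order $j$ gives two words $x$ and $y$ the same color with
probability $P_j(\abs{x-y})$.
\end{lemma}

\begin{proof}
Condition on $S$, and suppose $x$ and $y$ differ in $t$ of its coordinates.
Then $\chi(x)-\chi(y)$ is a sum of $t$ independent, uniformly random nonzero
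elements of $\ZZ_q$. Let $p_t$ be the probability that such a sum vanishes. We
have $p_0=1$ and $p_{t+1} = (1-p_t)/(q-1)$, because the first $t$ terms must
have a nonzero sum and the last term must cancel it. Hence
\[
p_t = \frac{1}{q} + \frac{q-1}{q} \left( \frac{-1}{q-1} \right)^{t}.
\]
If $\abs{x-y}=i$, then each value of $t$ has probability
$\binom{i}{t}\binom{n-i}{j-t} \big/ \binom{n}{j}$, and so the mean of
$(-1/(q-1))^t$ is $K_j(i)/K_j(0)$ by \eqref{eq:kraw}.
\end{proof}

Thus, for every code $\D$ with at least two words, $\mu_\D(P_j)$ is the
expected fraction of pairs of distinct words in $\D$ that are monochromatic
under a random coloring of order $j$. The following standard lemma tells how
small such a fraction can be.

\begin{lemma} \label{lem:even}
Color $M \ge 2$ objects with $q$ colors, with class sizes
$m_1,\dots,m_q \ge 0$, and let $\rho$ be the fraction of pairs of distinct
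objects that are monochromatic.
\begin{enumerate}
\item[(a)] We have $\rho \ge (M/q-1)/(M-1)$, with equality only if
$m_1 = \dots = m_q$.
\item[(b)] If the class sizes differ by at most one, then no coloring of $M$
objects with $q$ colors has smaller $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M(M-1)\rho = \sum_a m_a^2 - M$, part (a) is the Cauchy-Schwarz
inequality. If $m_a \ge m_b+2$, then moving an object from class $a$ to class
$b$ lowers the sum of squares. The class sizes of a minimizer therefore differ
by at most one, and this condition determines them up to order, which proves
(b).
\end{proof}

\section{Deleting a codeword} \label{sec:delete}

We now prove Theorem~\ref{thm:main}. As in \cite{CZ14}, the deletion property
holds for one potential at a time, with no monotonicity assumption.

\begin{proposition} \label{prop:delete}
Let $f \colon \set{1,\dots,n} \to \RR$ be arbitrary, and let $\C$ be a code of
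size $N \ge 3$ that is LP optimal for $f$. Then for every $c \in \C$, the code
$\C \setminus \set{c}$ minimizes $E_f$ among all codes of size $N-1$.
\end{proposition}

\begin{proof}
Deleting a random word of $\C$ and then choosing a random pair from the rest
produces a uniformly random pair in $\C$. In other words,
\begin{equation} \label{eq:average}
\mu_\C = \frac{1}{N} \sum_{c \in \C} \mu_{\C \setminus \set{c}}.
\end{equation}

Let $\D$ be any code of size $N-1$, and suppose $\mu_\C$ satisfies the $j$-th
constraint in \eqref{eq:LP} with equality. By Lemmas~\ref{lem:coloring}
and~\ref{lem:even}(a), every coloring of order $j$ then divides $\C$ into $q$
classes of equal size. It therefore divides each $\C \setminus \set{c}$ into
classes whose sizes differ by at most one, so by Lemma~\ref{lem:even}(b) it
has at least as many monochromatic pairs in $\D$ as in $\C \setminus \set{c}$.
Averaging over the coloring and over $c$ gives
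\[
\mu_\D(P_j) \ge \frac{1}{N} \sum_{c \in \C} \mu_{\C \setminus \set{c}}(P_j)
= \mu_\C(P_j).
\]

Thus, $\mu_\D$ satisfies each constraint in \eqref{eq:LP} that is tight at
$\mu_\C$. The other constraints hold strictly at $\mu_\C$, so the probability
distribution $(1-\varepsilon)\mu_\C + \varepsilon\mu_\D$ satisfies all of
\eqref{eq:LP} for small $\varepsilon>0$. Because $\mu_\C$ is optimal, it
follows that
\begin{equation} \label{eq:lower}
\mu_\D(f) \ge \mu_\C(f).
\end{equation}

In particular, \eqref{eq:lower} holds for the $N$ codes
$\D = \C \setminus \set{c}$. By \eqref{eq:average} they attain equality on
average, and hence each of them attains equality. Each therefore minimizes
$E_f(\D) = (N-2)\mu_\D(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both assertions are trivial if $N = \abs{\C} \le 2$, so let $N \ge 3$.
Proposition~\ref{prop:delete}, applied to each completely monotonic $f$, shows
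that $\C \setminus \set{c}$ is universally optimal. It also shows that for
these potentials
\[
2 \sum_{y \in \C \setminus \set{c}} f(\abs{c-y})
= N E_f(\C) - (N-1) E_f(\C \setminus \set{c})
\]
is independent of $c \in \C$. Take $f(i) = \gamma^i$ with $0<\gamma<1$, which
is completely monotonic because $(-1)^k\Delta^k f = (1-\gamma)^k f$. The
polynomials $\sum_{y \in \C} \gamma^{\abs{c-y}}$ for $c \in \C$ then agree on
an interval, so they have the same coefficients. This says that $\C$ is
distance regular.
\end{proof}

\section{Generalizations and open questions} \label{sec:further}

Although we did not need to quote the Ashikhmin-Simonis inequalities, the
colorings yield them for every alphabet. Let $\D$ be a code of size $M$, let
$r$ be the remainder of $M$ modulo $q$, and let $m_1,\dots,m_q$ be the class
sizes of $\D$ under a random coloring of order $j \ge 1$. By
Lemmas~\ref{lem:coloring} and~\ref{lem:even}(b),
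\[
\begin{split}
\sum_{x,y \in \D} K_j(\abs{x-y})
&= \frac{K_j(0)}{q-1} \; \EE \Bigl[ q \sum_a m_a^2 - M^2 \Bigr]\\
&\ge \frac{r(q-r)}{q-1} \, K_j(0).
\end{split}
\]
For prime powers $q$, this is the bound proved in Section~2 of \cite{KT12}.
When $r \ne 0$ the right side is at least $K_j(0)$, which is the form used in
\cite{CZ14}. The comparison in the proof of Proposition~\ref{prop:delete}
corresponds to the case $r=q-1$, and it accounts for the coincidence mentioned
in the introduction. The bound is attained precisely when every coloring of
order $j$ divides the code as evenly as possible, and deleting one word from
an equally divided code produces just such a division.

The argument in Section~\ref{sec:delete} uses Hamming space only through
Lemma~\ref{lem:coloring}, so it gives a partial answer to the question in
\cite{CZ14} about other association schemes. Consider a symmetric translation
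scheme on a finite vector space over a field $\FF_q$. Its Delsarte
inequalities come from the kernels
\[
K_j(z) = \sum_{\lambda \in \Lambda_j} \psi(\lambda(z)),
\]
where $z$ is the difference of two points, $\psi$ is a fixed nontrivial
additive character of $\FF_q$, and the sets $\Lambda_j$ of linear functionals
are the classes of the dual scheme. Suppose each $\Lambda_j$ is closed under
multiplication by nonzero scalars. Then a uniformly random
$\lambda \in \Lambda_j$ satisfies
\[
\begin{split}
\Pr[\lambda(z)=0]
&= \frac{1}{q} \sum_{a \in \FF_q} \EE \, \psi(a\lambda(z))\\
&= \frac{1}{q} + \frac{q-1}{q} \cdot \frac{K_j(z)}{K_j(0)},
\end{split}
\]
so these functionals can serve as the colorings of order $j$, and
Proposition~\ref{prop:delete} holds with the same proof. For matrices under
the rank metric, $\Lambda_j$ consists of the maps
$X \mapsto \operatorname{tr}(B^t X)$ with $B$ of rank $j$ \cite{Del78}. Thus,
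Theorem~\ref{thm:main} holds for rank-metric codes as well.

Some hypothesis on the scheme is necessary for Proposition~\ref{prop:delete}.
On the hexagon $\ZZ_6$ with its graph metric, the Delsarte inequality
$1 + \sum_{i=1}^3 A_i \cos(\pi i/3) \ge 0$ is tight for $\set{0,2,4}$, so this
code is LP optimal for $f(i) = 1+\cos(\pi i/3)$. However, $\set{0,2}$ has
energy $1/2$, while $\set{0,3}$ has energy $0$. We do not know whether
Theorem~\ref{thm:main} holds for constant-weight codes in the Johnson scheme.

\end{document}
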